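# A short proof of the multicolour discrepancy theorem for spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollom, Lichev, Mond and Portier proved that, in any edge-colouring of $K_n$, any prescribed colour can be made over-represented on a copy of a given spanning tree, by an amount proportional to $n-1-\Delta$. We give a short, self-contained proof of their theorem, valid for all $n$, all trees and all colour densities. We also improve the coefficient $c/r^2$ in its $r$-colour corollary to $c/r$, which is the optimal order.

## 1. Introduction

Throughout, $T$ is a tree on $n\ge2$ vertices with maximum degree $\Delta$, and
$$D=n-1-\Delta .$$

### Previous results

Erdős, Füredi, Loebl and Sós [6] proved that every 2-colouring of the edges of $K_n$ contains a copy of $T$ on which the two colour counts differ by $\Omega(D)$. They asked for a version with more colours. Hollom, Lichev, Mond and Portier answered this with the following theorem.

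**Theorem A** ([7, Theorem 1.2]). *There is an absolute constant $C>0$ with the following property. Suppose that a colour appears on $m$ edges of an edge-coloured $K_n$, and put $m^*=\min\{m,\binom n2-m\}$. Then some copy of $T$ has at least*
$$\frac{2m}{n}+CD\left(\frac{m^*}{n^2}\right)^2$$
*edges of that colour.*

They deduced that every $r$-colouring contains a copy of $T$ with at least $(n-1)/r+cD/r^2$ edges of one colour, where $c>0$ is absolute [7, Theorem 1.1]. They left the correct dependence on $r$ open [7, Section 7].

The proof in [7] is the only previous proof of Theorem A that I know of. Bessy, Pardey, Picasarri-Arrieta and Rautenbach [1] had earlier proved a one-sided bound for general spanning graphs, with a gain that deteriorates like $1/\Delta$. Christoph, Gishboliner and Krivelevich [4] extended the theorem of [6] to graphs without isolated vertices. Their result is for two colours and does not prescribe which colour is in excess. Neither statement contains Theorem A.

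### What is new

The main contribution is a short proof of the following form of Theorem A.

**Theorem 1.** *Let $G\subseteq K_n$ be an $n$-vertex graph with $m=p\binom n2$ edges. Then some copy of $T$ in $K_n$ has at least*
$$\frac{2m}{n}+\frac{p^2(1-p)^2}{9000}\,D$$
*edges in $G$.*

Since $p(1-p)\ge\frac12\min\{p,1-p\}\ge m^*/n^2$, taking $G$ to be a colour class gives Theorem A with $C=1/9000$. We also obtain a stronger $r$-colour statement.

**Corollary 2.** *For every $r\ge2$, every $r$-colouring of the edges of $K_n$ contains a copy of $T$ with at least*
$$\frac{n-1}{r}+\frac{D}{10^5\,r}$$
*edges of one colour. The coefficient of $D$ is optimal up to an absolute constant factor.*

The improvement comes from applying Theorem 1 to a union of colours. The other results of [7], on making one colour exceed all the others and on $k$-sum subgraphs, are not treated here.

As in [7], we take a random copy of $T$ and improve it by local changes that do not interfere with each other. There are two simplifications.

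* **The tree.** The proof in [7] uses three special configurations in which exactly two edges are switched. Finding enough of them requires a case analysis of leaves, degrees and bare paths. We allow swaps of vertices of arbitrary degrees. A symmetry cancels all but four terms in the effect of a swap, and a greedy choice supplies enough swaps.
* **The colouring.** The proof in [7] counts useful 4-cycles by a three-case degree analysis, and has a separate structural argument for small $m^*$. We replace both by one qualitative observation, Lemma 5. We apply it to eight random vertices when $m^*$ is large, and to the whole graph when $m^*$ is small.

The use of 4-cycles, and of integrality for small $m^*$, comes from [7]. Bounding discrepancy through the expected effect of a transposition is an idea of Bollobás and Scott [2, 3], and the parameter $q$ below is their $W_2$. Selective swapping of vertex pairs also appears in [4]. No result from these papers is used in the proofs.

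## 2. Three lemmas

Let $g(a,b)=1$ if $ab\in E(G)$, and $g(a,b)=0$ otherwise. For a bijection $\pi:V(T)\to V(G)$, put
$$f(\pi)=\sum_{uv\in E(T)}g(\pi u,\pi v).$$
A uniformly random $\pi$ has $\mathbb E f(\pi)=p(n-1)=2m/n$. Our task is to bound from below the *excess*
$$\delta=\max_\pi f(\pi)-\frac{2m}{n}\ \ge 0 .$$

Write $N(v)$ for the neighbourhood of $v$ in $T$, and $N[v]=N(v)\cup\{v\}$. Call a pair $\{u,v\}$ of vertices of $T$ *good* if both $N(u)\setminus N[v]$ and $N(v)\setminus N[u]$ are nonempty.

**Lemma 3.** *There is a family of at least $D/8$ disjoint good pairs such that no edge of $T$ joins two different pairs.*

*Proof.* Any two non-leaves form a good pair, since each has a neighbour off the path between them. A leaf with neighbour $x$ forms a good pair with every vertex outside $N[x]$.

Take a maximal family of disjoint good pairs. If no leaf is unpaired, then at most one vertex is unpaired. If a leaf with neighbour $x$ is unpaired, then all unpaired vertices lie in $N[x]$. Either way, at most $\Delta+1$ vertices are unpaired, so there are at least $D/2$ pairs.

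Any $k\ge1$ of these pairs span at most $2k-1$ edges of $T$, so one of them is joined to at most three of the others. Repeatedly select such a pair from those remaining, and discard the pairs joined to it. This selects at least a quarter of the pairs. ∎

For distinct vertices $a,b,c,d$ of $G$, define the *alternating sum*
$$Q(a,b,c,d)=g(a,b)-g(b,c)+g(c,d)-g(d,a).$$
Its absolute value depends only on the 4-cycle $abcd$ of $K_n$. For $n\ge4$, let $q$ be the average of $|Q|$ over all 4-cycles of $K_n$.

**Lemma 4.** *If $n\ge4$, then $\delta\ge Dq/16$.*

*Proof.* Let $\pi$ be uniformly random and let $\{u,v\}$ be a good pair. Swapping the images of $u$ and $v$ changes $f(\pi)$ by
$$X(\pi)=\sum_{z\in N(u)\setminus N[v]}h(z)\;-\sum_{z\in N(v)\setminus N[u]}h(z),
\qquad\text{where } h(z)=g(\pi v,\pi z)-g(\pi u,\pi z).$$
The swapped bijection is also uniform, so $\mathbb EX=0$.

Fix $x\in N(u)\setminus N[v]$ and $y\in N(v)\setminus N[u]$. Let $\pi'$ be $\pi$ with the images of $x$ and $y$ swapped. Passing from $\pi$ to $\pi'$ exchanges $h(x)$ with $h(y)$ and leaves every other term unchanged. Hence
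$$X(\pi)-X(\pi')=2\bigl(h(x)-h(y)\bigr)=2Q(\pi v,\pi x,\pi u,\pi y).$$
As $\pi'$ is uniform, the triangle inequality gives $\mathbb E|X|\ge q$. Writing $X^+=\max\{X,0\}$ and using $\mathbb EX=0$, we get $\mathbb EX^+\ge q/2$.

Now let $X_1,\dots,X_k$ be these variables for the $k\ge D/8$ pairs of Lemma 3. Every edge of $T$ meets at most one of the pairs, so the effects of their swaps add. Performing exactly the swaps that increase $f$ gives a bijection of value $f(\pi)+\sum_jX_j^+(\pi)$. The expectation of this value is at least $2m/n+Dq/16$. ∎

**Lemma 5.** *If all alternating sums of a graph $H$ vanish, then $H$ or its complement is edgeless or a spanning star. In particular, $H$ cannot have both two disjoint edges and two disjoint non-edges.*

*Proof.* In this proof, $g$ and $Q$ refer to $H$. Suppose that $H$ is neither edgeless nor complete. Then some vertex $x$ lies in an edge $xu$ and a non-edge $xv$. For every other vertex $y$, the equation $Q(u,x,v,y)=0$ reads $g(u,y)-g(v,y)=1$. So $u$ is adjacent to every vertex of $W=V(H)\setminus\{u,v\}$, and $v$ is adjacent to none.

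Complementation only changes the sign of $Q$. By complementing $H$ and interchanging $u$ and $v$ if necessary, we may therefore assume that $uv$ is an edge. For distinct $y,z\in W$ we then have
$$0=Q(u,v,y,z)=1-0+g(y,z)-1=g(y,z).$$
Thus $H$ is a spanning star with centre $u$. ∎

## 3. Proof of Theorem 1

Put $s=p(1-p)$. We must show that $\delta\ge Ds^2/9000$. Since $\delta\ge0$, we may assume that $0<p<1$ and $D>0$. In particular, $n\ge4$.

**Case 1: $m^*\ge12n$.** This forces $n\ge8$. Choose distinct vertices $z_1,\dots,z_8$ of $G$ uniformly at random, and reveal the pairs $z_1z_2,\ z_3z_4,\ z_5z_6,\ z_7z_8$ in turn.

At each step, fewer than $6n\le m^*/2$ pairs meet a vertex already revealed. So, whatever has happened before, the next pair is an edge with probability at least $p/2$, and a non-edge with probability at least $(1-p)/2$. Hence, with probability at least $\binom42s^2/16=3s^2/8$, exactly two of the four pairs are edges.

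When this happens, Lemma 5 shows that one of the $3\binom84=210$ four-cycles on these eight vertices has $|Q|\ge1$. The expected sum of $|Q|$ over these cycles is $210q$. Thus $210q\ge3s^2/8$, that is, $q\ge s^2/560$. Lemma 4 gives $\delta\ge Ds^2/8960$.

**Case 2: $m^*<12n$.** Here $s\le m^*/\binom n2<24/(n-1)$ and $D\le n-2$, so $Ds^2\le576/n$. It therefore suffices to show that $\delta\ge1/n$. As $n\delta$ is a nonnegative integer, we only need $\delta\ne0$.

If $q>0$, this follows from Lemma 4. If $q=0$, then $G$ or its complement is a spanning star by Lemma 5. In that case $2m/n$ equals $2-2/n$ or $n-3+2/n$. Neither is an integer, so again $\delta\neq0$. ∎

## 4. Proof of Corollary 2

Let $M_i$ be the largest number of edges of colour $i$ in a copy of $T$. If some colour $i$ has density greater than $2/3$, then averaging gives
$$M_i\ge\frac23(n-1)\ge\frac{n-1}{r}+\frac D6,$$
which is enough.

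Otherwise, some set $S$ of colours has total density $p\in[1/3,2/3]$. Indeed, take a single colour of density at least $1/3$ if there is one. If there is none, add colours one at a time until their total density first reaches $1/3$.

Apply Theorem 1 to the graph formed by the colours in $S$, and also to its complement. Since $p(1-p)\ge2/9$,
$$\sum_{i\in S}M_i\ge p(n-1)+\frac{4D}{81\cdot9000},
\qquad
\sum_{i\notin S}M_i\ge(1-p)(n-1)+\frac{4D}{81\cdot9000}.$$
Adding these gives $\sum_{i=1}^rM_i\ge n-1+10^{-5}D$, so the largest $M_i$ satisfies the stated bound.

For optimality we use a standard nested colouring, of the kind found in [5]. Let $r$ divide $n$, and split the vertices into equal parts $V_1,\dots,V_r$. Give each edge the least colour $i$ for which it meets $V_i$. Let $T$ be the path, so that $D=n-3$. Every edge of colour $i$ meets $V_i$, so any copy of $T$ has at most
$$2|V_i|=\frac{2n}{r}=\frac{n-1}{r}+\frac{D+4}{r}$$
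edges of colour $i$. Letting $n\to\infty$ shows that the coefficient of $D$ cannot exceed $1/r$. ∎
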